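\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\X}{\bar{\bm X}_N}
\newcommand{\ts}{\tilde s}
\newcommand{\tb}{\tilde\beta}
\newcommand{\thh}{\tilde h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tod}{\xrightarrow{D}}

\title[Tensor Curie-Weiss Potts Model: A Short Proof]{A Short Proof of the Limit Theorems and Phase Transitions in the Tensor Curie-Weiss Potts Model}
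\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhowal and Mukherjee determined the limit laws of the magnetization vector and of the maximum likelihood (ML) estimates in the tensor Curie-Weiss Potts model, for every interaction order, number of colors, temperature and non-negative field. We give a short, self-contained proof of this classification and of the phase diagram behind it. The phase diagram is read off from a polynomial with at most four terms, whatever the interaction order. One dominated convergence argument then gives the Gaussian, quartic and sextic limits of the magnetization, together with the coexistence probabilities. One formula gives all the limit laws of both estimates, including the mixtures on the critical curve and the $N^{-3/4}$ and $N^{-5/6}$ rates at the special point.
\end{abstract}

\maketitle

\section{Introduction}

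In the Potts model \cite{Wu}, each site carries one of $q$ colors, and configurations are rewarded for pairs of sites that agree. Rewarding agreement within $p$-tuples instead gives a basic model of group interactions. When all $p$-tuples are treated alike, one obtains the tensor Curie-Weiss Potts model. Its fluctuations, and the accuracy with which its parameters can be estimated from a single sample, change sharply across the parameter plane.

For $p=2$ these questions have a long history. The Ising case was treated by Ellis and Newman \cite{EN} and by Comets and Gidas \cite{CG}, the Potts case in zero field by Ellis and Wang \cite{EW1,EW2}, and the magnetization in a positive field by Gandolfo, Ruiz and Wouts \cite{GRW}. For higher orders, Jahnel, K\"ulske, Rudelli and Wegener \cite{JKRW} found the zero-field phase transition of the Potts model, and Mukherjee, Son and Bhattacharya \cite{MSB1,MSB2} analyzed the $p$-spin Ising model. Can and R\"ollin \cite{CR} gave a unified treatment of two-valued spins by the methods of Laplace and Stein. Their theory takes the structure of the maximizers of the free energy as an input, which Can and Dang \cite{CD} recently supplied for the cubic Ising model. The classification for all $p$, $q$ and all non-negative fields is due to Bhowal and Mukherjee \cite{BM}, who later added rates of convergence \cite{BM2}. We know of no proof of it other than theirs. That proof involves a delicate study of the coefficients of a family of polynomials, separate expansions and tightness bounds for each kind of degeneracy, and a separate derivation of each mixture law. Our purpose is to prove the same results without these steps. We use nothing from the papers just cited, and need only calculus, Stirling's formula and the standard bounds on multinomial coefficients.

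\subsection{Model Description}
Fix integers $p,q\ge2$. For $\bm X\in\{1,\dots,q\}^N$, let $\bar X_{\cdot r}$ be the fraction of sites of color $r$. The \emph{magnetization vector} $\X=(\bar X_{\cdot1},\dots,\bar X_{\cdot q})$ lies in the simplex $\cP_q$ of probability vectors. The model is
\[
\p_{\beta,h}(\bm X)\ \propto\ \exp\big\{N\big(\beta\|\X\|_p^p+h\bar X_{\cdot1}\big)\big\}.
\]
This makes sense for all real $\beta,h$. The true parameter will always belong to $\Theta=(0,\infty)\times[0,\infty)$.

\subsection{Maximum Likelihood Estimation}
Let $\hat\beta_N$ and $\hat h_N$ be the ML estimates of $\beta$ and $h$ from one sample, the other parameter being known. Each maximizes the likelihood over the real line, and is set to $\pm\infty$ if the likelihood is monotone. The classification of \cite{BM} has three regimes.
\begin{itemize}
\item At \emph{regular} points, $\X$ has Gaussian fluctuations. So do the estimates, except for $\hat\beta_N$ when $h=0$.
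\item At \emph{critical} points, several phases coexist. The limit laws of the estimates typically mix two half-normal laws with an atom at zero.
\item At a single \emph{special} point, $\X$ fluctuates on the scale $N^{-1/4}$ and $\hat h_N$ on the scale $N^{-3/4}$. For $(p,q)=(4,2)$ these scales become $N^{-1/6}$ and $N^{-5/6}$.
\end{itemize}

Sections \ref{sec:mag} and \ref{sec:ml} state the limit theorems for the magnetization and for the estimates. Section \ref{sec:ci} gives the phase diagram and the resulting confidence intervals. Section \ref{sec:sketch} explains the simplifications and the origin of the ideas used. The proofs occupy the four appendices.

\section{Asymptotics of the Magnetization Vector}\label{sec:mag}

Put $k(x)=\beta x^p-x\log x$. The \emph{negative free energy} is
\[
H(\bm x)=H_{\beta,h}(\bm x)=\sum_{r=1}^q k(x_r)+hx_1\qquad(\bm x\in\cP_q),
\]
and $\cM$ denotes its set of maximizers. Maximizers are always global, and $|\cdot|$ is the Euclidean norm. Positive constants $c,C$ may depend on all fixed parameters, but not on $N$.

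\begin{thm}\label{thm:ldp}
Let $(\beta_N,h_N)\to(\beta,h)\in\Theta$. Under $\p_{\beta_N,h_N}$, the vector $\X$ obeys a large deviation principle on $\cP_q$ with speed $N$ and rate function $\max H-H$. In particular, for each $\varepsilon>0$ there is $c>0$ with $\p_{\beta_N,h_N}(\operatorname{dist}(\X,\cM)\ge\varepsilon)\le e^{-cN}$ for large $N$.
\end{thm}

Theorem \ref{thm:ldp} is proved in Appendix \ref{app:ldp}. To describe $\cM$, write $n=q-1$ and, for $-1/n<s\le1$,
\[
a_s=\frac{1+ns}{q},\qquad b_s=\frac{1-s}{q},\qquad \bm x_s=(a_s,b_s,\dots,b_s),\qquad f(s)=f_{\beta,h}(s)=H(\bm x_s).
\]
Maximizers of $f$ are taken over $[0,1]$. Let $\cH_q=\{\bm w\in\R^q:\sum_r w_r=0\}$. It is the orthogonal sum of the line spanned by $\bm u=(1-q,1,\dots,1)$ and the space $\cV=\{\bm v\in\cH_q:v_1=0\}$. Let $\Pi$ be the orthogonal projection of $\R^q$ onto $\cV$, and put $\lambda_s=-k''(b_s)$. When $q=2$ we have $\cV=\{\bm0\}$, and all terms involving $\cV$ or $\Pi$ are to be omitted. The Hessian form $Q_{\bm m}(\bm w)=\sum_r k''(m_r)w_r^2$ of $H$ satisfies
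\begin{equation}\label{eq:Q}
Q_{\bm x_s}(t\bm u+\bm v)=q^2f''(s)\,t^2-\lambda_s|\bm v|^2\qquad(t\in\R,\ \bm v\in\cV).
\end{equation}

\begin{defn}
Suppose that $Q_{\bm m}$ is negative definite on $\cH_q$ for every $\bm m\in\cM$. Then $(\beta,h)$ is \emph{regular} if $\cM$ is a singleton, and \emph{critical} otherwise. A critical point is \emph{strongly critical} if $f$ has several maximizers, and \emph{weakly critical} if it has one. The point $(\beta,h)$ is \emph{special} if $\cM=\{\bm x_s\}$ and $Q_{\bm x_s}$ is singular on $\cH_q$. It is then of \emph{type I} if $f^{(4)}(s)<0$, and of \emph{type II} if $f^{(4)}(s)=0$.
\end{defn}

\begin{ppn}\label{prop:max}
Let $(\beta,h)\in\Theta$.
\begin{enumerate}
\item The set $\cM$ consists of the vectors $\bm x_s$ with $s$ a maximizer of $f$, together with their permutations if $h=0$. Each such $s$ satisfies $s<1$ and $f'(s)=0$, and $s>0$ if $h>0$.
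\item The function $f$ has at most two maximizers. If it has two and $h=0$, then one of them is $0$.
\item There is exactly one special point $(\tb,\thh)$. Every other point is regular or critical, and has $f''(s)<0$ and $\lambda_s>0$ at each maximizer $s$.
\item At $(\tb,\thh)$ the maximizer $\ts$ satisfies $f''(\ts)=f'''(\ts)=0$. If $q=2$ and $p\le4$, then $\ts=\thh=0$ and $\tb=2^{p-1}/(p(p-1))$. Otherwise $\ts$, $\thh$ and $\lambda_{\ts}$ are positive. The special point is of type I unless $(p,q)=(4,2)$, in which case it is of type II and $f''(s)=-s^4/(1-s^2)$.
\end{enumerate}
\end{ppn}

Proposition \ref{prop:max} is proved in Appendix \ref{app:max}, independently of everything else. It shows that the first non-vanishing derivative of $f$ at a maximizer has order
\[
d=\begin{cases}2&\text{at regular and critical points,}\\ 4&\text{at a special point of type I,}\\ 6&\text{at a special point of type II.}\end{cases}
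\]
Write each $\bm m\in\cM$ as $P\bm x_s$ with $P$ a permutation matrix, taking $P=I$ when $\bm m=\bm x_s$. For $d=2$ define
\[
\Sigma_s=\frac{\bm u\bm u^\top}{-q^2f''(s)}+\frac{\Pi}{\lambda_s},\qquad
\tau(\bm m)=\Big(-f''(s)\,\lambda_s^{q-2}\prod_{r=1}^q m_r\Big)^{-1/2},\qquad
\pi(\bm m)=\frac{\tau(\bm m)}{\sum_{\bm m'\in\cM}\tau(\bm m')}.
\]
At the special point put $\pi(\bm m)=1$. To compare $\Sigma_s$ with the matrix in \cite{BM}, let $\rho_s=k''(a_s)/k''(b_s)$, so that $-q^2f''(s)=n\lambda_s(1+n\rho_s)$. For distinct $r,r'\ge2$, the entries of $-q^2f''(s)\Sigma_s/n$ in positions $(1,1)$, $(1,r)$, $(r,r)$, $(r,r')$ are then $n$, $-1$, $1+(q-2)\rho_s$, $-\rho_s$.

\begin{thm}\label{thm:mag}
Fix $(\beta,h)\in\Theta$ and $\bar\beta,\bar h\in\R$. Let $\bm X\sim\p_{\beta_N,h_N}$, where $(\beta_N,h_N)=(\beta,h)+N^{1/d-1}(\bar\beta,\bar h)$. For $\bm m=P\bm x_s\in\cM$ put $\bm\eta=\bar\beta p\,(m_1^{p-1},\dots,m_q^{p-1})+\bar h\,(1,0,\dots,0)$.
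\begin{enumerate}
\item At a regular point, $\sqrt N(\X-\bm m)\tod\cN_q(\Sigma_s\bm\eta,\Sigma_s)$.
\item At a critical point, let $\varepsilon>0$ be smaller than all distances between distinct elements of $\cM$. Conditionally on $|\X-\bm m|<\varepsilon$,
\[
\sqrt N(\X-\bm m)\tod\cN_q\big(P\Sigma_sP^\top\bm\eta,\ P\Sigma_sP^\top\big).
\]
If $\bar\beta=\bar h=0$, then unconditionally $\X\tod\sum_{\bm m\in\cM}\pi(\bm m)\delta_{\bm m}$.
\item At a special point of type I, write $\X-\bm m=N^{-1/4}T_N\bm u+N^{-1/2}\bm V_N$ with $\bm V_N\in\cV$. Then $(T_N,\bm V_N)\tod(T_{\bar\beta,\bar h},\bm V)$, where the two limits are independent, $\bm V\sim\cN_q(\bm0,\Pi/\lambda_s)$, and $T_{\bar\beta,\bar h}$ has density proportional to
\[
\exp\Big(\frac{q^4f^{(4)}(s)}{24}\,t^4+\ip{\bm\eta}{\bm u}\,t\Big).
\]
\item At a special point of type II, $N^{1/6}(\X-\bm m)\tod T_{\bar\beta,\bar h}\,\bm u$, where now $T_{\bar\beta,\bar h}$ has density proportional to $\exp\big(-\frac{32}{15}t^6-\bar ht\big)$.
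\end{enumerate}
\end{thm}

The four parts are proved together in Appendix \ref{app:mag}.

\section{Asymptotics of the Maximum Likelihood Estimates}\label{sec:ml}

In this section $\bm X\sim\p_{\beta,h}$, and convergence in distribution takes place in $[-\infty,\infty]$. Let $\cN^{\pm}(0,\nu)$ be the law of $\pm|Z|$ for $Z\sim\cN(0,\nu)$. When $d=2$, three variances appear:
\[
\nu_a(s)=\frac{-q^2f''(s)}{n^2},\qquad
\nu_b(s)=\frac{-q^2f''(s)}{n\,(1+(q-2)\rho_s)},\qquad
\nu_\beta(s)=\frac{\nu_a(s)}{p^2\,(a_s^{p-1}-b_s^{p-1})^2}\quad(s>0).
\]
The first two are the reciprocals of the $(1,1)$ and $(2,2)$ entries of $\Sigma_s$. When $f$ has one maximizer, we call it $s$. At a strongly critical point we call the maximizers $s_1<s_2$, and put $\pi_1=\pi(\bm x_{s_1})$. Recall that $s_1=0$ if $h=0$.

\begin{thm}[Limit laws of $\hat h_N$]\label{thm:h}
The sequence $N^{1-1/d}(\hat h_N-h)$ converges in distribution to the following law.
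\begin{enumerate}
\item At a regular point: $\cN(0,\nu_a(s))$.
\item At the special point: the law with distribution function $t\mapsto\p(T_{0,0}\le-\e T_{0,t})$.
\item At a strongly critical point with $h>0$:
\[
\frac{\pi_1}{2}\,\cN^-(0,\nu_a(s_1))+\frac{1-\pi_1}{2}\,\cN^+(0,\nu_a(s_2))+\frac12\,\delta_0 .
\]
\item At a weakly critical point:
\[
\frac{q-1}{2q}\,\cN^-(0,\nu_b(s))+\frac1{2q}\,\cN^+(0,\nu_a(s))+\frac12\,\delta_0 .
\]
\item At a strongly critical point with $h=0$:
\[
\frac{(1-\pi_1)(q-1)}{2q}\,\cN^-(0,\nu_b(s_2))+\frac{1-\pi_1}{2q}\,\cN^+(0,\nu_a(s_2))+\frac{1+\pi_1}{2}\,\delta_0 .
\]
\end{enumerate}
\end{thm}

For the other estimate, put $\gamma=\p(\chi^2_{q-1}\le q-1)$ if $d=2$, and $\gamma=\p(T_{0,0}^2\le\e T_{0,0}^2)$ if $d>2$.

\begin{thm}[Limit laws of $\hat\beta_N$]\label{thm:b}
The sequence $N^{1-1/d}(\hat\beta_N-\beta)$ converges in distribution to the following law.
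\begin{enumerate}
\item At a regular point with $h>0$, and at a weakly critical point: $\cN(0,\nu_\beta(s))$.
\item At a regular point with $h=0$, and at the special point when $q=2$ and $p\le4$: $\gamma\,\delta_{-\infty}+(1-\gamma)\,\delta_{\infty}$.
\item At the special point for all other $(p,q)$: the law with distribution function $t\mapsto\p(T_{0,0}\le-\e T_{t,0})$.
\item At a strongly critical point with $h>0$:
\[
\frac{\pi_1}{2}\,\cN^-(0,\nu_\beta(s_1))+\frac{1-\pi_1}{2}\,\cN^+(0,\nu_\beta(s_2))+\frac12\,\delta_0 .
\]
\item At a strongly critical point with $h=0$:
\[
\pi_1\gamma\,\delta_{-\infty}+\frac{1-\pi_1}{2}\,\cN^+(0,\nu_\beta(s_2))+\Big(\frac{1+\pi_1}{2}-\pi_1\gamma\Big)\delta_0 .
\]
\end{enumerate}
\end{thm}

Both theorems are proved in Appendix \ref{app:ml}.

\begin{rem}
Theorems \ref{thm:ldp}, \ref{thm:mag}, \ref{thm:h} and \ref{thm:b} comprise all the theorems in Sections 2 and 3 of the arXiv version of \cite{BM}, with a few slips corrected. The constant in Theorem \ref{thm:ldp} must be allowed to depend on $(\beta,h)$, since it cannot stay bounded away from zero near a critical point. The weight $\tau$ contains $-f''$ rather than $f''$, and the mixture limit of $\X$ holds in distribution. The minus sign in Theorem \ref{thm:h}(2) is needed for the function to be increasing. Finally, a sign and an exponent have been corrected in the variance of $\hat\beta_N$ at weakly critical points.
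\end{rem}

\section{Confidence Intervals for the Model Parameters}\label{sec:ci}

Inference requires knowing where the non-regular points are. Let $\cC^1$ and $\cC^2$ be the sets of strongly and weakly critical points.

\begin{thm}[Phase diagram]\label{thm:phase}
If $q=2$ and $p\le4$, then $\cC^1=\emptyset$, and we put $\beta_c=\tb$. Otherwise
\[
\cC^1=\{(\phi(h),h):0\le h<\thh\}
\]
for a smooth, strictly decreasing function $\phi$ with $\phi(h)\to\tb$ as $h\uparrow\thh$, and we put $\beta_c=\phi(0)$. In both cases $\cC^2=\{(\beta,0):\beta>\beta_c\}$, and $\cM=\{\bm x_0\}$ when $h=0$ and $\beta<\beta_c$.
\end{thm}

Theorem \ref{thm:phase} is proved in Appendix \ref{app:max}. The confidence sets of \cite{BM} follow at once. At a regular point, $\hat s=1-q\bar X_{\cdot q}$ converges to $s$ in probability, and $f''$ does not involve $h$. Let $z_{1-\alpha/2}$ be the standard normal quantile. By Slutsky's lemma, the intervals
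\[
\hat h_N\pm z_{1-\alpha/2}\sqrt{\nu_a(\hat s)/N}\qquad\text{and}\qquad
\hat\beta_N\pm z_{1-\alpha/2}\sqrt{\nu_\beta(\hat s)/N}
\]
have asymptotic coverage $1-\alpha$ at regular points. In the second we assume $h>0$ and evaluate $\nu_\beta$ at $\hat\beta_N$. By Theorem \ref{thm:phase}, fixing $\beta$, or fixing $h>0$, leaves at most one non-regular value of the other parameter. Adding that value to the interval gives asymptotic coverage at least $1-\alpha$ at non-regular points too.

\section{Sketch of Proof}\label{sec:sketch}

The proof has three steps, each resting on one lemma.

The first step locates the maximizers. The sign of $f''$ is that of $\beta p(p-1)\psi-1$, for a function $\psi$ free of $\beta$ and $h$. In \cite[Appendix F]{BM} the zeros of $f''$ are counted by expanding in powers of $s$, proving that the coefficients rise and then fall, and applying Descartes' rule. In the variable $y=a_s/b_s$, however, the numerator of $\psi'$ has at most four terms, and its second derivative factors. This shows in a few lines that $\psi$ has a single peak $\ts$ (Lemma \ref{lem:peak}). The peak gives the special point explicitly. It also separates the two competing phases for all parameters at once, so the critical curve is the zero set of one continuous function on $\Theta$. For $q=2$, the ratio variable and a convexity argument of this kind already appear in \cite{JKRW}. Our observation is that they work for every $q$ and control the whole diagram in a field. The reduction to the segment $\{\bm x_s\}$ follows \cite{GRW,BM}. An auxiliary function with one extremum, and a comparison of the heights of two maxima, are also the tools of \cite{CD} for the cubic Ising model.

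The second step is Laplace's method (Lemma \ref{lem:laplace}). We use the coordinates along $\bm u$ and $\cV$, which \cite{GRW,BM} use at the special point, at \emph{every} point. The Taylor expansion of $H$ then has a relative error, so it provides both a pointwise limit and a dominating function. The test functions may grow exponentially. Hence tightness, moments and perturbed parameters need no further estimates, and a perturbation is just a tilt, as in Le Cam's third lemma \cite{vdV}. For two-valued spins, all orders of degeneracy are treated simultaneously in \cite{CR}.

The third step starts from the usual monotonicity of the likelihood equation, as in \cite{CG,MSB2,BM}. A positive perturbation favors the maximizers at which the sufficient statistic is largest, and a negative one those at which it is smallest (see also \cite{CR}). We center the statistic at that extreme value and compute under the unperturbed measure. This replaces the perturbative concentration lemmas of \cite{BM} by a pointwise bound, and gives one formula (Lemma \ref{lem:ml}) for the ten cases of Section \ref{sec:ml}.

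\appendix

\section{Proof of Theorem \ref{thm:ldp}}\label{app:ldp}

Let $\cP_{q,N}=\{\bm x\in\cP_q:N\bm x\in\mathbb Z^q\}$. This set has at most $(N+1)^q$ points, and comes within $O(1/N)$ of every point of $\cP_q$. For $\bm x\in\cP_{q,N}$ and $S(\bm x)=-\sum_r x_r\log x_r$, the number of configurations with $\X=\bm x$ satisfies \cite[Theorem 11.1.3]{CT}
\[
(N+1)^{-q}e^{NS(\bm x)}\le\frac{N!}{\prod_r(Nx_r)!}\le e^{NS(\bm x)}.
\]
Their total weight is therefore $e^{NH(\bm x)+o(N)}$, uniformly in $\bm x$. Since $H$ is continuous, the normalizing constant is $e^{N\max H+o(N)}$. Thus
\[
\p_{\beta_N,h_N}(\X=\bm x)=e^{-N(\max H-H(\bm x))+o(N)}\qquad\text{uniformly on }\cP_{q,N}.
\]
Summing gives the upper bound for closed sets. Keeping one lattice point nearest to a given point of an open set gives the lower bound. The last assertion holds because $H<\max H$ on the compact set $\{\bm x:\operatorname{dist}(\bm x,\cM)\ge\varepsilon\}$. \qed

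\section{Proofs of the Asymptotics of the Magnetization}\label{app:mag}

Fix $(\beta,h)\in\Theta$, and write $\p,\e$ for $\p_{\beta,h},\e_{\beta,h}$. Given $\bm m=P\bm x_s\in\cM$, define coordinates $z_N(\bm x)=(t,\bm v)\in\R\times\cV$ by
\[
\bm x=\bm m+P\big(N^{-1/d}\,t\bm u+N^{-1/2}\,\bm v\big).
\]
For $z=(t,\bm v)$ put
\[
\Phi(z)=\kappa t^d+\tfrac12\lambda_s|\bm v|^2,\qquad \kappa=-\frac{q^df^{(d)}(s)}{d!},\qquad
\bm w(z)=P\big(t\bm u+\mathbf 1_{\{d=2\}}\bm v\big).
\]
By Proposition \ref{prop:max}, $\kappa>0$, and $\lambda_s>0$ whenever $\cV\ne\{\bm0\}$. Let $\xi=(T,\bm V)$ have density proportional to $e^{-\Phi}$ on $\R\times\cV$. If $d=2$, then $\bm w(\xi)\sim\cN_q(\bm0,P\Sigma_sP^\top)$.

Call a sequence of functions $g_N$ on $\cP_q$ \emph{admissible with limit $g$}, where $g$ is continuous, if
\[
|g_N(\bm x)|\le Ce^{C|z_N(\bm x)|},\qquad\text{and}\qquad g_N(\bm x_N)\to g(z)\ \text{ whenever }\ z_N(\bm x_N)\to z.
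\]
Products of admissible sequences are admissible. Moreover $N^{1/d}|\bm x-\bm m|\le C|z_N(\bm x)|$, and $N^{1/d}(\bm x_N-\bm m)\to\bm w(z)$ whenever $z_N(\bm x_N)\to z$. So for every polynomial $G$,
\begin{equation}\label{eq:adm}
N^{1/d}\big(G-G(\bm m)\big)\ \text{is admissible with limit}\ \ip{\nabla G(\bm m)}{\bm w(z)},
\end{equation}
and its exponential is admissible as well, because $G$ is Lipschitz on $\cP_q$.

\begin{lem}\label{lem:laplace}
Let $A$ be a neighborhood of $\bm m$ in $\cP_q$ whose closure contains no other point of $\cM$. If $g_N$ is admissible with limit $g$, then
\[
\e\big[g_N(\X);\ \X\in A\big]\ \longrightarrow\ \pi(\bm m)\,\e g(\xi).
\]
\end{lem}

\begin{proof}
Write $b=b_s$. The vector $\bm x_s+t\bm u=\bm x_{s-qt}$ has its last $q-1$ coordinates equal to $b+t$. Since $v_1=0$ and $\sum_r v_r=0$, Taylor's theorem gives, as $(t,\bm v)\to0$,
\begin{align*}
H(\bm x_s+t\bm u+\bm v)-H(\bm x_s)
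&=f(s-qt)-f(s)+\sum_{r\ge2}\big[k(b+t+v_r)-k(b+t)-k'(b+t)v_r\big]\\
&=-(1+o(1))\,\Phi(t,\bm v).
\end{align*}
If $P\neq I$, then $h=0$ and $H$ is permutation invariant. So there are small disjoint balls $B_{\bm m}$ about the maximizers, with closures in the interior of $\cP_q$, on which $\Phi_N=N(\max H-H)$ satisfies
\begin{equation}\label{eq:dom}
\Phi_N(\bm x)\ge\tfrac12\Phi(z_N(\bm x)),\qquad\text{and}\qquad \Phi_N(\bm x_N)\to\Phi(z)\ \text{ whenever }\ z_N(\bm x_N)\to z.
\end{equation}
We may assume that the ball about the given maximizer lies in $A$. By Stirling's formula, uniformly over the points of $\cP_{q,N}$ in these balls,
\[
\p(\X=\bm x)=(1+o(1))\,K_N\,e^{-\Phi_N(\bm x)}\prod_r x_r^{-1/2},
\]
where $K_N$ depends on neither $\bm x$ nor $\bm m$.

The points $z_N(\bm x)$, $\bm x\in\cP_{q,N}$, lie in a translate of a lattice in $\R\times\cV$ with cells of diameter $O(N^{-1/2})$. The cell volume $\omega_N$ is the same for all $\bm m$, since permutations preserve $\mathbb Z^q\cap\cH_q$. Consider the step function equal to $g_N(\bm x)\p(\X=\bm x)/K_N$ on the cell of $z_N(\bm x)$ for $\bm x\in B_{\bm m}\cap\cP_{q,N}$, and to $0$ elsewhere. By \eqref{eq:dom}, it converges pointwise to $ge^{-\Phi}\prod_r m_r^{-1/2}$. It is bounded by $Ce^{-|z|}$, since $\Phi$ grows at least quadratically. Dominated convergence gives
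\begin{equation}\label{eq:riem}
\frac{\omega_N}{K_N}\,\e\big[g_N(\X);\ \X\in B_{\bm m}\big]\ \longrightarrow\ I(\bm m)\,\e g(\xi),
\qquad I(\bm m)=\prod_r m_r^{-1/2}\int e^{-\Phi}.
\end{equation}
Take $g_N=1$ and sum over $\bm m$. By Theorem \ref{thm:ldp}, $\omega_N/K_N\to\sum_{\bm m}I(\bm m)$. If there are several maximizers, then $d=2$, and the Gaussian integral shows that $I(\bm m)/\tau(\bm m)$ depends only on $q$. Hence \eqref{eq:riem} is the assertion for $B_{\bm m}$. Finally, $A\setminus B_{\bm m}$ contributes $o(1)$: it has probability at most $e^{-cN}$ by Theorem \ref{thm:ldp}, while $|g_N|\le Ce^{C\sqrt N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mag}]
Let $G(\bm x)=\bar\beta\|\bm x\|_p^p+\bar hx_1$, so that $\nabla G(\bm m)=\bm\eta$. The density of $\p_{\beta_N,h_N}$ with respect to $\p$ is proportional to $D_N(\X)$, where $D_N=\exp\{N^{1/d}(G-G(\bm m))\}$. Take $A=\{\bm x\in\cP_q:|\bm x-\bm m|<\varepsilon\}$ at a critical point, and $A=\cP_q$ otherwise. For bounded continuous $\varphi$, apply Lemma \ref{lem:laplace} and \eqref{eq:adm} to $\varphi(z_N)D_N$ and to $D_N$, and divide. Under $\p_{\beta_N,h_N}(\,\cdot\mid\X\in A)$, the vector $z_N(\X)$ thus converges to the law with density proportional to
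\[
\exp\big\{-\Phi(z)+\ip{\bm\eta}{\bm w(z)}\big\}.
\]
If $d=2$, then $\sqrt N(\X-\bm m)=\bm w(z_N(\X))$. Tilting a centered Gaussian vector by $e^{\ip{\bm\eta}{\cdot}}$ keeps its covariance and moves its mean to the covariance times $\bm\eta$. This proves (1) and the conditional limit in (2). The mixture in (2) is Lemma \ref{lem:laplace} with $g_N=1$. If $d=4$, then $\bm w(z)=t\bm u$ and the density factorizes, which is (3). If $d=6$, then $q=2$, $\bm m=(\frac12,\frac12)$ and $f^{(6)}(0)=-24$. So $\kappa=32/15$ and $\ip{\bm\eta}{\bm u}=-\bar h$, which is (4).
\end{proof}

\section{Proofs of the Asymptotics of the ML Estimates}\label{app:ml}

Let $(\theta,Y(\bm x))$ be either $(h,x_1)$ or $(\beta,\|\bm x\|_p^p)$, and hold the other parameter at its true value. The log-likelihood has derivative $N(Y(\X)-\e_{\theta'}Y(\X))$ at $\theta'$. For $N\ge2$, the map $\theta'\mapsto\e_{\theta'}Y(\X)$ has derivative $N\operatorname{Var}_{\theta'}Y(\X)>0$. Therefore, for every real $\theta'$,
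\begin{equation}\label{eq:mono}
\hat\theta_N\le\theta'\iff Y(\X)\le\e_{\theta'}Y(\X).
\end{equation}

Fix $t\ne0$. Let $\cM_t$ be the set of points of $\cM$ at which $tY$ is largest. Let $Y_*$ be the value of $Y$ there, and put $\pi_*=\sum_{\bm m\in\cM_t}\pi(\bm m)$. Both $a_s$ and $\|\bm x_s\|_p^p$ increase strictly on $[0,1]$, and $b_s<1/q<a_s$ for $s>0$. So by Proposition \ref{prop:max}(1)--(2), the elements of $\cM_t$ are permutations of a single $\bm x_s$. For $\bm m\in\cM_t$ there are two possibilities.

\emph{The linear case: $\theta=h$, or $s>0$.} Put $j=1$ and $Z=\ip{\nabla Y(\bm m)}{\bm w(\xi)}$. In distribution,
\begin{equation}\label{eq:Z}
Z=\begin{cases}
-nT&\text{if $\theta=h$ and $\bm m=\bm x_s$},\\
T+V_2&\text{if $\theta=h$ and $\bm m\ne\bm x_s$ (so that $d=2$)},\\
-np\,(a_s^{p-1}-b_s^{p-1})\,T&\text{if $\theta=\beta$}.
\end{cases}
\end{equation}
Let $\mu=\e[Ze^{tZ}]/\e[e^{tZ}]$.

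\emph{The flat case: $\theta=\beta$ and $s=0$.} Here $\nabla Y(\bm x_0)$ is orthogonal to $\cH_q$, and the Hessian of $Y$ at $\bm x_0$ is $p(p-1)q^{2-p}I$. Put $j=2$, $Z=\binom p2q^{2-p}|\bm w(\xi)|^2$ and $\mu=\e Z$.

In both cases the law of $Z$ has no atoms and is the same for all $\bm m\in\cM_t$.

\begin{lem}\label{lem:ml}
For every $t\ne0$,
\[
\p\big(N^{1-1/d}(\hat\theta_N-\theta)\le t\big)\ \longrightarrow\ (1-\pi_*)\mathbf 1_{\{t>0\}}+\pi_*\,\p(Z\le\mu).
\]
\end{lem}

\begin{proof}
Put $Z_N=N^{j/d}(Y-Y_*)$ and $D_N=\exp\{tN^{1/d}(Y-Y_*)\}$, evaluated at $\X$ inside probabilities and expectations. By \eqref{eq:mono}, the probability in question is
\[
\p(Z_N\le\mu_N),\qquad \mu_N=\e[Z_ND_N]\big/\e[D_N].
\]
Choose small disjoint balls about the maximizers, such that $t(Y-Y_*)\le-c$ on those with center outside $\cM_t$. On the latter balls, $D_N\le e^{-cN^{1/d}}$. The complement of all the balls has probability at most $e^{-cN}$, and there $D_N\le e^{CN^{1/d}}$. As $|Z_N|\le CN$, these sets contribute $o(1)$ to both expectations in $\mu_N$.

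At each $\bm m\in\cM_t$, the sequences $Z_N$ and $D_N$ are admissible, by \eqref{eq:adm} and, in the flat case, a second-order Taylor expansion of $Y$. Their limits, evaluated at $\xi$, are $Z$ and $e^{tZ}$ in the linear case, and $Z$ and $1$ in the flat case. Lemma \ref{lem:laplace} gives $\mu_N\to\mu$. It also shows that the balls about $\cM_t$ have total probability tending to $\pi_*$, and that $Z_N\tod Z$ conditionally on them. On the remaining balls, $Z_N$ tends uniformly to $-\infty$ if $t>0$, and to $+\infty$ if $t<0$. Since $Z$ has no atoms, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:h} and \ref{thm:b}]
Convergence of the distribution functions at all $t\neq0$ implies weak convergence on $[-\infty,\infty]$. It remains to evaluate $\p(Z\le\mu)$ and to identify $\cM_t$.

In the linear case with $d=2$, we have $Z\sim\cN(0,1/\nu)$, where $\nu$ is $\nu_a(s)$, $\nu_b(s)$ or $\nu_\beta(s)$ in the three lines of \eqref{eq:Z}. Then $\mu=t/\nu$ and $\p(Z\le\mu)=\p(\cN(0,\nu)\le t)$. So the open half-line containing $t$ carries mass $\pi_*/2$, distributed as a half-normal law with parameter $\nu$.

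In the linear case with $d>2$, we have $\pi_*=1$, and $Z$ is a negative multiple of the symmetric variable $T=T_{0,0}$. Tilting by $e^{tZ}$ turns $T$ into $T_{0,t}$ if $\theta=h$, and into $T_{t,0}$ if $\theta=\beta$. Thus $\p(Z\le\mu)$ is $\p(T_{0,0}\le-\e T_{0,t})$ or $\p(T_{0,0}\le-\e T_{t,0})$, respectively. These are proper distribution functions: $T$ has full support, so its tilted mean sweeps out $\R$ continuously and monotonically.

In the flat case, $\p(Z\le\mu)=\gamma$. Indeed, if $d>2$ then $Z$ is a positive multiple of $T^2$. If $d=2$, then $-q^2f''(0)=\lambda_0|\bm u|^2$, so $\lambda_0\Sigma_0$ is the projection onto $\cH_q$ and $Z$ is a positive multiple of a $\chi^2_{q-1}$ variable. Hence mass $\pi_*\gamma$ sits at $-\infty$ if this case occurs for $t<0$, and mass $\pi_*(1-\gamma)$ sits at $+\infty$ if it occurs for $t>0$. The corresponding open half-line carries no mass.

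At regular and special points, $\cM_t=\cM$ and $\pi_*=1$. There $s=0$ exactly when $h=0$, by Proposition \ref{prop:max}(1). At critical points, let $O_s$ be the set of the $q$ permutations of $\bm x_s$, which have equal weights when $h=0$. The pairs $(\cM_t,\pi_*)$ are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|l|l}
&\theta&t<0&t>0\\\hline
\cC^1,\ h>0&h\text{ or }\beta&\{\bm x_{s_1}\},\ \ \pi_1&\{\bm x_{s_2}\},\ \ 1-\pi_1\\
\cC^2&h&O_s\setminus\{\bm x_s\},\ \ n/q&\{\bm x_s\},\ \ 1/q\\
\cC^2&\beta&O_s,\ \ 1&O_s,\ \ 1\\
\cC^1,\ h=0&h&O_{s_2}\setminus\{\bm x_{s_2}\},\ \ (1-\pi_1)n/q&\{\bm x_{s_2}\},\ \ (1-\pi_1)/q\\
\cC^1,\ h=0&\beta&\{\bm x_0\},\ \ \pi_1&O_{s_2},\ \ 1-\pi_1
\end{array}
\]
The mass not yet accounted for lies at $0$. This gives all the laws stated.
\end{proof}

\section{Maximizers of the Negative Free Energy}\label{app:max}

Write $a=a_s$ and $b=b_s$, so that $a+nb=1$ and $a-b=s$. The function $f$ is smooth on $(-1/n,1)$. Since $n/a+1/b=1/(ab)$,
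\begin{align}
f'(s)&=\frac nq\big(k'(a)-k'(b)+h\big),\label{eq:f1}\\
f''(s)&=\frac n{q^2}\big(nk''(a)+k''(b)\big)=\frac{n}{q^2ab}\big(\beta p(p-1)\psi(s)-1\big),\label{eq:f2}
\end{align}
where $\psi(s)=na^{p-1}b+ab^{p-1}$. In particular $f'(0)=nh/q$.

\begin{lem}\label{lem:peak}
There is $\ts\in[0,1)$ such that $\psi'>0$ on $(0,\ts)$, $\psi'(\ts)=0$, and $\psi'<0$ on $(\ts,1)$. We have $\ts=0$ if and only if $q=2$ and $p\le4$. Also $\psi''(\ts)<0$ unless $(p,q)=(4,2)$.
\end{lem}

\begin{proof}
The variable $y=a/b$ has positive derivative in $s$ and maps $[0,1)$ onto $[1,\infty)$. As $b=1/(y+n)$,
\[
\psi=\frac{ny^{p-1}+y}{(y+n)^p},\qquad \frac{d\psi}{dy}=\frac{R(y)}{(y+n)^{p+1}},\qquad
R(y)=-ny^{p-1}+n^2(p-1)y^{p-2}-(p-1)y+n .
\]
For $n=1$ and $p=2,3,4$, the polynomial $R$ is $2(1-y)$, $1-y^2$, $(1-y)^3$, and the claims hold with $\ts=0$. In all other cases we use
\begin{gather*}
R(1)=(p-1)(n^2-1),\qquad R'(1)=(p-1)\big(n^2(p-2)-n-1\big),\\
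R''(y)=n(p-1)(p-2)\,y^{p-4}\big(n(p-3)-y\big).
\end{gather*}
Let $y_0=\max\{1,n(p-3)\}$. If $y_0=1$, then $n\ge2$, so $R(y_0)>0$. If $y_0>1$, then $R'(1)=(p-1)(ny_0+n^2-n-1)>0$ and $R$ is convex on $[1,y_0]$, so $R>0$ on $(1,y_0]$. On $[y_0,\infty)$, the function $R$ is concave, starts positive and tends to $-\infty$. Hence $R$ has exactly one zero in $(1,\infty)$, and $R'<0$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
(1) Let $\bm m\in\cM$. All its coordinates are positive, because $k'(0+)=+\infty$. Swapping two coordinates shows that $m_1$ is the largest if $h>0$. If $h=0$, we permute $\bm m$ so that this holds. For $r\ge2$, the second-order condition for moving mass between colors $1$ and $r$ is $k''(m_1)+k''(m_r)\le0$. Since $k''$ is strictly increasing,
\begin{equation}\label{eq:lam}
k''(m_r)\le0,\quad\text{with strict inequality if }m_r<m_1 .
\end{equation}
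The first-order conditions give $k'(m_2)=\dots=k'(m_q)$, and $k'$ is injective on the interval $\{k''\le0\}$. So $\bm m=\bm x_s$ for some $s\in[0,1)$. Consequently $\max f=\max H$, and every maximizer $s$ of $f$ gives an interior maximizer $\bm x_s$ of $H$. Thus $f'(s)=0$ and $f''(s)\le0$, even if $s=0$. If $h>0$, then $f'(0)>0$, so $s>0$.

(2) Let $s$ be a maximizer. Since $f''(s)\le0$, Lemma \ref{lem:peak} and \eqref{eq:f2} give $f''<0$ on $[0,s)$ if $s\le\ts$, and $f''<0$ on $(s,1)$ if $s\ge\ts$. As $f'(s)=0$, the derivative $f'$ has no zero in the interval concerned. So each of $[0,\ts]$ and $[\ts,1)$ contains at most one maximizer, and
\begin{equation}\label{eq:sep}
\text{two distinct maximizers satisfy}\quad s_1<\ts<s_2 .
\end{equation}
If $h=0$, then $f'(0)=0$, so a maximizer in $[0,\ts]$ must equal $0$.

(3) and (4) Suppose that a maximizer $s\ne\ts$ has $f''(s)=0$. Then $f''>0$ strictly between $s$ and $\ts$, and $f'(s)=0$ yields $f(\ts)>f(s)$, which is absurd. So $f''$ can vanish at a maximizer only if $f'(\ts)=f''(\ts)=0$. By \eqref{eq:f1} and \eqref{eq:f2}, these equations have the unique solution
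\[
\tb=\frac1{p(p-1)\psi(\ts)},\qquad
\thh=\log\frac{a_{\ts}}{b_{\ts}}-\tb p\,\big(a_{\ts}^{p-1}-b_{\ts}^{p-1}\big).
\]
At $(\tb,\thh)$ we have $f''<0$ on $[0,1)\setminus\{\ts\}$. Hence $\ts$ is the only maximizer, and $n\thh/q=f'(0)$ is positive if $\ts>0$ and zero if $\ts=0$. So $(\tb,\thh)\in\Theta$, and there $\cM=\{\bm x_{\ts}\}$. By \eqref{eq:Q} this point is special. By \eqref{eq:f2}, $f'''(\ts)=0$ and $f^{(4)}(\ts)$ has the sign of $\psi''(\ts)$. If $q=2$ and $p\le4$, then $\psi(\ts)=\psi(0)=2^{1-p}$, which gives $\tb$. For $(p,q)=(4,2)$ we have $\psi(s)=(1-s^4)/8$ and $\tb=2/3$, so $f''(s)=-s^4/(1-s^2)$.

Finally, $\lambda_s>0$ at every maximizer $s>0$, by \eqref{eq:lam}. If $s=0$ is a maximizer and $(\beta,h)\ne(\tb,\thh)$, then $\lambda_0=-qf''(0)/n>0$. By \eqref{eq:Q}, every point other than $(\tb,\thh)$ is therefore regular or critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
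Order $\Theta$ coordinatewise. Both $a_s$ and $E(s)=\|\bm x_s\|_p^p$ increase strictly on $[0,1]$. So if $(\beta,h)\le(\beta',h')$ are distinct, then $f_{\beta',h'}-f_{\beta,h}$ is strictly increasing, and hence
\begin{equation}\label{eq:order}
\text{every maximizer of $f_{\beta,h}$ is at most every maximizer of $f_{\beta',h'}$.}
\end{equation}
By \eqref{eq:sep} and \eqref{eq:order}, no two distinct points of $\cC^1\cup\{(\tb,\thh)\}$ are comparable. For $\beta\le\tb$ the function $f$ is strictly concave, so $\beta>\tb$ on $\cC^1$. It follows that $h<\thh$ on $\cC^1$, and that $\cC^1$ is the graph of a strictly decreasing function $\beta=\phi(h)$ over a subset of $[0,\thh)$. In particular $\cC^1=\emptyset$ if $\ts=0$.

Now let $\ts>0$, and consider the continuous function
\[
\Delta(\beta,h)=\max_{[\ts,1]}f_{\beta,h}-\max_{[0,\ts]}f_{\beta,h}.
\]
For $\beta>\tb$ we have $f''(\ts)>0$, so $\ts$ is not a maximizer, and $(\beta,h)\in\cC^1$ exactly when $\Delta(\beta,h)=0$. Fix $0\le h<\thh$. Then $\Delta(\tb,h)<0$, because $f_{\tb,h}$ is concave with negative slope at $\ts$. Also $\Delta(\beta,h)\to\infty$ as $\beta\to\infty$, because $E(1)>E(\ts)$. So $\phi$ is defined on all of $[0,\thh)$. Its limit $\beta^*\ge\tb$ at $\thh$ satisfies $\Delta(\beta^*,\thh)=0$. Since $(\beta^*,\thh)\notin\cC^1$, we get $\beta^*=\tb$.

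For smoothness, fix a point of $\cC^1$. Since $f''(s_i)<0$, the implicit function theorem continues $s_1,s_2$ as locally unique smooth solutions $s_i(\beta,h)$ of $f'=0$. For nearby parameters in $\Theta$, the two maxima in $\Delta$ are attained near $s_1$ and $s_2$. They are attained at zeros of $f'$, even in the case of the endpoint $0$, because $f'(0)\ge0$. So locally $\Delta=f(s_2(\beta,h))-f(s_1(\beta,h))$. This is smooth, with $\partial_\beta\Delta=E(s_2)-E(s_1)>0$. By the implicit function theorem again, $\phi$ is smooth.

It remains to find $\cC^2$, whether or not $\ts=0$. By Proposition \ref{prop:max}(1), a point is weakly critical exactly when $h=0$ and $f$ has a unique maximizer, which is positive. At $(\beta_c,0)$ the point $0$ is a maximizer. By \eqref{eq:order}, it is the only one at $(\beta,0)$ for $\beta<\beta_c$. For $\beta>\beta_c$ the maximizer is unique, as $(\beta,0)\notin\cC^1$. It is positive by \eqref{eq:order} if $\ts>0$, and because $f''(0)>0$ if $\ts=0$.
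\end{proof}

\end{document}
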